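# Ultradilute quantum liquid of dipolar bosons in a multilayer

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that bosonic dipoles in a stack of $M\ge2$ layers are self-bound when the interlayer distance $h$ is large compared with the dipolar length $r_0$. For the bilayer, this establishes in that limit the self-binding previously found by Monte Carlo simulation. Upper and lower bounds for the microscopic Hamiltonian determine both leading terms in the logarithm of the energy per particle. The binding energy scales as the power $\tau_M$ of the dimer energy, with $\tau_2=1/2$, $\tau_3=2/5$, and $\tau_M\to1/4$ as $M$ grows. Each added layer therefore deepens the binding exponentially. The effect is collective: no cluster with fewer than about $(h/r_0)^2/\ln(h/r_0)$ particles reaches this energy scale. A variational state gives closed expressions for the equation of state, density and layer populations of the liquid. Its energy prefactor is proved only as a one-sided bound.

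*Introduction.* A quantum liquid holds together without a container, at a density selected by the competition between attraction and repulsion. In ultracold gases this density can be very low, because quantum fluctuations can supply the repulsion [1]. Petrov and Astrakharchik showed within Bogoliubov theory that a planar two-component mixture liquefies whenever weak intraspecies repulsion is combined with weak interspecies attraction [2].

Dipoles oriented perpendicular to parallel layers obtain both ingredients from one force. Following a study of small clusters [3], Guijarro, Astrakharchik and Boronat found by diffusion Monte Carlo that the bilayer is liquid for $h/r_0>1.1$ [4]. Their calculations used up to 120 particles and approached the theory of Ref. [2] at large $h$. Work on more layers has emphasized chains, which contain one dipole per layer, and their gases and solids [5,6].

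These studies leave two questions. One is whether the binding energy per particle stays at the ultradilute scale for arbitrarily many particles. No trial state can settle this, since it requires excluding every denser state. The other is how the liquid depends on the number of layers.

In this Letter, we answer both questions at large $h/r_0$, to exponential accuracy, for every fixed $M$. The key result is that the binding exponent is a root of an explicit $M\times M$ determinant. All results are analytic, and the proofs are given in the Supplementary materials.

*Hamiltonian.* Consider $N$ bosons of mass $m$ and dipole moment $d$ in $M$ equally spaced planes, without tunneling. Particle $i$ has position $\mathbf x_i$ and lies in layer $\alpha_i$. We set $\hbar=m=h=1$ and define $\lambda=r_0/h$, with $r_0=md^2/\hbar^2$. Then

$$H=-\frac12\sum_i\nabla_i^2+\sum_{i<j}V_{|\alpha_i-\alpha_j|}(r_{ij}),\qquad V_s(r)=\lambda\,\frac{r^2-2s^2}{(r^2+s^2)^{5/2}}. \tag{1}$$

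For $M=2$ this is the model of Ref. [4]. Let $E(N)$ be the ground-state energy in the infinite plane, minimized over the layer populations. Clusters can be moved far apart, so $E(N)$ is subadditive and

$$e_M=\inf_N E(N)/N=\lim_{N\to\infty}E(N)/N .$$

We abbreviate $g=\lambda^2$ and $L=\ln(1/\lambda)$. Positive constants $c$ and $C$ may depend on $M$ and on fixed parameters, but not on $\lambda$ or $N$.

The scattering lengths of the potentials $V_s$ are [3,7]

$$a_0=e^{2\gamma}\lambda,\qquad \ln\frac{a_s^2}{s^2}=\frac{8s^2}{\lambda^2}-\frac{128\,s}{15\lambda}+\frac{2521}{450}+o(1)\quad(s\ge1), \tag{2}$$

where $\gamma$ is Euler's constant. The dimer energy is $E_2\simeq-4e^{-2\gamma}/a_1^2$, so $\ln|E_2|\simeq-8/\lambda^2$.

*Method.* In two dimensions, couplings depend logarithmically on the energy $z$ [2,8]. We collect them in the matrix

$$\Gamma_{\alpha\beta}(z)=\frac{4\pi}{\ln\left[4e^{-2\gamma}/(a_{|\alpha-\beta|}^2\,z)\right]},\qquad a_1^{-2}<\tfrac14e^{2\gamma}z<a_0^{-2}. \tag{3}$$

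All entries increase with $z$, and the off-diagonal ones are negative. By the Perron–Frobenius theorem, the lowest eigenvalue is simple and has a positive eigenvector. This eigenvalue crosses zero at a unique energy $\Delta$. We normalize the null vector by $\sum_\alpha p_\alpha=1$. For $M=2$, $\Delta$ is the auxiliary energy of Ref. [2].

For the upper bound on the energy, we multiply a Bogoliubov state by a short-range Jastrow factor, as done for the repulsive gas in Ref. [9].

For the lower bound, we halve the plane repeatedly until each box contains at most two particles or reaches a minimal size. Dyson's argument [10,11] bounds the energy of each box. The negative self-energy left by this step is too large, and we remove most of it with an exact integration by parts built from Haar functions. Occupation-dependent subdivisions have been used for kinetic-energy inequalities [12], and we borrow the random grid from Ref. [13].

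*Results.* For $0<\tau<1$, define

$$K_{\alpha\beta}(\tau)=\frac1{\tau-(\alpha-\beta)^2},\qquad \alpha,\beta=1,\dots,M. \tag{4}$$

Let $\tau_M$ be the smallest positive root of $\det K(\tau)=0$, and let $p^0$ be the corresponding positive null vector. With $K=K(\tau_M)$, put

$$\sigma_M=\frac{\sum_{\alpha\beta}|\alpha-\beta|\,p^0_\alpha p^0_\beta K_{\alpha\beta}^2}{\sum_{\alpha\beta}p^0_\alpha p^0_\beta K_{\alpha\beta}^2}.$$

Finally, let $\kappa_\nu\ge0$ be the eigenvalues of the matrix $\sqrt{p_\alpha}\,\Gamma_{\alpha\beta}(\Delta)\sqrt{p_\beta}$, and set

$$S=\sum_\nu\kappa_\nu^2,\qquad n_0=\Delta\,\exp\Big(-\frac32-\frac1S\sum_\nu\kappa_\nu^2\ln\kappa_\nu\Big). \tag{5}$$

**Theorem.** *Fix $M\ge2$ and let $\lambda\to0$.*

*(a) The energy per particle satisfies*

$$[1-o(1)]\,\frac{Sn_0}{8\pi}\ \le\ -e_M\ \le\ \Delta\,e^{CL^2}. \tag{6}$$

*The left side is of order $\lambda^2\Delta$, and*

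$$\ln|e_M|=-\frac{8\tau_M}{\lambda^2}+\frac{128\,\sigma_M}{15\lambda}+O(L^2). \tag{7}$$

*(b) For each fixed $\tau<1$, every system with $N\le c\lambda^{-2}/L$ particles has $E(N)\ge-e^{-8\tau/\lambda^2}$.*

The exponents $\tau_M$ decrease strictly with $M$. Their first values and their limit are:

| $M$ | $\tau_M$ | $\sigma_M$ | $p^0$ |
|---|---|---|---|
| 2 | $1/2$ | $1/2$ | $1:1$ |
| 3 | $2/5$ | $49/125$ | $3:4:3$ |
| $\to\infty$ | $1/4$ | $2/\pi^2$ | |

Thus $|e_M|=|E_2|^{\tau_M+o(1)}$. The bilayer binds as the square root of the dimer energy, and many layers bind almost as its fourth root. By part (b), any gas of dimers, chains or other small clusters is exponentially less bound. The right side of Eq. (6) excludes collapse, including collapse through arbitrarily dense configurations.

The state that gives the left side of Eq. (6) is a flat-top drop with layer densities $np_\alpha$, where $n/n_0$ is any fixed number. Its energy per particle is

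$$\frac EN=\frac{Sn}{8\pi}\Big[\ln\frac n{n_0}-1+o(1)\Big]. \tag{8}$$

This equation of state has its minimum at $n_0$ and its spinodal point at $e^{-1/2}n_0$. The populations tend to $p^0$, so the trilayer drop has $40\%$ of its particles in the middle layer. For $M=2$, Eq. (8) is the formula of Ref. [2], now a proved variational bound for the dipolar Hamiltonian. In that case $Sn_0/8\pi\simeq\pi\lambda^4n_0/8$ and

$$n_0\simeq\frac4{\pi\lambda^3}\exp\Big(-\frac4{\lambda^2}+\frac{64}{15\lambda}-\frac{2521}{900}-4\gamma-\frac32\Big).$$

We expect the left side of Eq. (6) to be asymptotically exact, but have proved this only up to the factor $e^{CL^2}$. The density and populations above are properties of the variational drop. We do not prove that the exact ground state is uniform or condensed, and the $1/r^3$ tails should eventually fragment very large drops [14].

The limit $M\to\infty$ in the table is taken after $\lambda\to0$. The order matters. The Fourier transform of $V_s$ is $-2\pi\lambda ke^{-ks}$, and its sum over an infinite stack tends to $-4\pi\lambda$ as $k\to0$. Our theorem does not cover stacks tall enough to feel this first-order attraction.

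*Possible parameters for experimental realization.* The magnetic molecules and lattice spacings listed in Ref. [4] correspond to $\lambda$ between about $0.2$ and $1$. Equation (7) gives

$$\ln\frac{e_3}{e_2}=\frac4{5\lambda^2}-\frac{576}{625\lambda}+O(L^2).$$

The two explicit terms compete near $\lambda=1$. A large gain from the third layer is therefore guaranteed only at small $\lambda$, where absolute energies are very low. Our estimates do not locate the threshold $h/r_0\approx1.1$. Quantitative predictions near it would require multilayer simulations, for which Eq. (8) provides a reference curve.

*Conclusions.* Dipolar forces alone produce stable, self-bound bosonic matter in any fixed number $M\ge2$ of sufficiently separated layers. The binding is collective, and its scale is the energy at which the matrix of couplings loses positivity. The resulting exponent falls from $1/2$ in the bilayer toward $1/4$ as layers are added. Proving that the Bogoliubov prefactor is also a lower bound on the energy remains open.

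## Supplementary materials

### A. Two-body problem

Let $f_s$ be the regular radial solution of $(-\nabla^2+V_s)f_s=0$, and put $G_s(r)=2\pi rf_s'/f_s$. Fix $\tau<1$. For $\lambda^{-4}/2\le r\le e^{4\tau/\lambda^2}$,

$$G_s(r)=\frac{2\pi}{\ln(r/a_s)}+O(\lambda/r). \tag{S1}$$

Moreover, $f_0$ is increasing. For $s\ge1$, $f_s$ is positive and decreasing on $[0,r]$, with $f_s(0)\le Cf_s(r)$.

For $s=0$ these facts follow from $f_0=K_0(2\sqrt{\lambda/r})$, where $K_0$ is the modified Bessel function. For $s\ge1$, scaling reduces the problem to $s=1$. Put $t=\ln r$ and $u=r^2(1+r^2)^{-3/2}\le e^{-|t|}$, and write $rf_1'/f_1=-\lambda u-Y$. Then

$$dY/dt=(\lambda u+Y)^2,\qquad Y(-\infty)=0.$$

Iterating this equation up to $r=\lambda^{-3}$ gives

$$Y=\frac{\lambda^2}4+\frac{4\lambda^3}{15}+\lambda^4\Big(\frac t{16}+\frac7{64}\Big)+O(\lambda^5L).$$

At larger radii, $d(1/Y)/dt=-1+O(1/\lambda r)$, so $1/Y=\ln(a_1/r)+O(1/\lambda r)$. This proves Eq. (S1) and reproduces Eq. (2), in agreement with Ref. [7]. Since $Y\ge0$ and $\int(\lambda u+Y)\,dt\le C$ on the stated range, the properties of $f_s$ follow.

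### B. Exponents

The lowest eigenvalue of $K(\tau)$ is simple and decreases strictly from $+\infty$ to $-\infty$ on $(0,1)$. Its zero is $\tau_M$. By Perron–Frobenius, adding a layer strictly lowers this eigenvalue, so $\tau_{M+1}<\tau_M$.

Insert $\ln z=-8\tau/\lambda^2+128\sigma/15\lambda$ in Eq. (3). With $s=|\alpha-\beta|$,

$$\Gamma_{\alpha\beta}=\frac{\pi g}2\Big[K_{\alpha\beta}-\frac{16\lambda}{15}(s-\sigma)K_{\alpha\beta}^2+O(\lambda^2L)\Big].$$

By first-order perturbation theory, the lowest eigenvalue vanishes at $\tau=\tau_M$ and $\sigma=\sigma_M+O(\lambda L)$. Hence $\ln\Delta$ equals the right side of Eq. (7), even with error $O(L)$. The nonzero $\kappa_\nu$ are of order $g$, so $Sn_0$ is of order $g\Delta$. Therefore Eq. (6) implies Eq. (7).

For $M=2$ and $3$, direct multiplication verifies the null vectors in the table. They are positive and thus belong to the lowest eigenvalue.

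For large $M$, use the Fourier series

$$\sum_{s\in\mathbb Z}\frac{e^{is\phi}}{\tau-s^2}=\frac{\pi\cos[\sqrt\tau(\pi-\phi)]}{\sqrt\tau\,\sin(\pi\sqrt\tau)},\qquad 0\le\phi\le2\pi .$$

At $\tau=1/4$ it equals $2\pi\sin(\phi/2)\ge0$, so every finite matrix $K(1/4)$ is positive definite. For $\tau>1/4$ it is negative at $\phi=0$, so a constant vector has negative expectation when $M$ is large. Thus $\tau_M\downarrow1/4$.

To find the limit of $\sigma_M$, let $R_s=\sum_\alpha p^0_\alpha p^0_{\alpha+s}/|p^0|^2\in[0,1]$. The Rayleigh quotient of $K(1/4)$ at $p^0$ equals $\sum_{s\ne0}(1-R_s)/(s^2-\frac14)$. It tends to zero, so $R_s\to1$ for each $s$. Dominated convergence gives

$$\sigma_M\to\frac{\sum_s|s|(s^2-\frac14)^{-2}}{\sum_s(s^2-\frac14)^{-2}}=\frac4{2\pi^2}.$$

### C. Variational bound

In this section we rescale lengths so that $\Delta=1$. Then $n$ is of order $1/g$, and $c_\nu^2=n\kappa_\nu$ is bounded. Take $b=e^{-L^2}$, a radius covered by Sec. A. Let $w_s$ be $G_s(b)$ times the uniform probability measure on the circle $r=b$.

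**Gaussian state.** Choose condensate amplitudes $\sqrt{np_\alpha}$. In the eigenbasis belonging to the $\kappa_\nu$, choose anomalous and normal averages

$$\tilde m_\nu(k)=-\frac{c_\nu^2J_0(kb)}{k\sqrt{k^2+4c_\nu^2}},\qquad \tilde n_\nu(1+\tilde n_\nu)=\tilde m_\nu^2,$$

where $J_0$ is the Bessel function. The total density is $n+O(1)$.

In position space, $\tilde m$, $\tilde n$ and the first two derivatives of $\tilde n$ are $O(L^2)$. Up to a function with bounded gradient, $\tilde m_\nu$ is the average of $-c_\nu^2K_0/2\pi$ over a circle of radius $b$. Consequently,

$$|\nabla\tilde m(\mathbf x)|\le C+C\,\mathbf 1_{|\mathbf x|>b}/|\mathbf x|. \tag{S2}$$

Put $z_b=4e^{-2\gamma}/b^2$. Equation (S1) gives $G_s(b)=\Gamma_s+\Gamma_s^2\ln z_b/4\pi+O(g^3L^4)$, where $\Gamma_s$ is the entry of $\Gamma(\Delta)$ at layer separation $s$. By Wick's theorem and $\Gamma p=0$, the energy density for the interactions $w_s$ is

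$$\frac{\ln z_b}{8\pi}\sum_\nu c_\nu^4+\sum_\nu\int\frac{d^2k}{(2\pi)^2}\Big[\frac{k^2}2\tilde n_\nu+c_\nu^2J_0(kb)(\tilde n_\nu+\tilde m_\nu)\Big]+O(gL^4).$$

Split the integral at $k_0=b^{-1/4}$. Below $k_0$, up to a negligible error, the integrand is the Bogoliubov expression

$$\tfrac12\Big[\sqrt{k^4/4+c_\nu^2k^2}-k^2/2-c_\nu^2\Big].$$

Above $k_0$ it is $-c_\nu^4J_0^2(kb)/2k^2+O(k^{-4})$, and

$$\int_{k_0}^\infty J_0^2(kb)\,dk/k=\ln(\sqrt{z_b}/k_0)+o(1).$$

The integral for mode $\nu$ is therefore $(c_\nu^4/8\pi)\ln(\sqrt e\,c_\nu^2/z_b)+o(1)$. The dependence on $b$ cancels, leaving Eq. (8).

To form a drop, multiply the field operator by a smooth cutoff $0\le\theta(\mathbf x)\le1$ in all normally ordered correlation functions. This defines a mixed Gaussian state. Let $\theta=1$ on a square of side $\lambda^{-4}$, and let it fall to zero within unit distance. The edge costs $O(\lambda^{-4}/g)$, which is negligible against the bulk scale $\lambda^{-8}$.

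**Jastrow factor.** Normalize each $f_s$ to one at $b$ and continue it by one. Then $(-\nabla^2+V_s)f_s=w_s+V_s\mathbf 1_{r>b}$. Label pairs of particles by $\ell$, and multiply the state by

$$J=\prod_{\ell\ \text{intralayer}}f_\ell\ \Big[1+\sum_{\ell\ \text{interlayer}}(f_\ell-1)\Big].$$

Let $\mathbf 1_\ell$ indicate $r_\ell<b$. Section A gives $0\le J\le CN^2$ and $|J^2-1|\le CN^4\sum_\ell\mathbf 1_\ell$.

For any wave function $\Phi$, the energy of $J\Phi$ is

$$\int\Big[\tfrac12J^2\sum_i|\nabla_i\Phi|^2+|\Phi|^2J\,(HJ)\Big].$$

The product rule bounds $|J(HJ)-\sum_\ell w_\ell|$ by

$$CN^4\Big\{\sum_\ell V_\ell(1-\mathbf 1_\ell)+\sum_{\ell\ne\ell'}\big[(|w_\ell|+|V^{\rm inter}_\ell|)\mathbf 1_{\ell'}+|\nabla f_\ell||\nabla f_{\ell'}|\big]\Big\},$$

where $V^{\rm inter}_\ell$ vanishes for intralayer pairs.

Every density correlation function of fixed order is bounded by $\lambda^{-C}$, and so is the area of the drop. The integrals of $|w_\ell|$ and $|V_\ell^{\rm inter}|$ are bounded, while $\int\mathbf 1_\ell=\pi b^2$ and $\int|\nabla f_\ell|\le Cb$. The tail integral $\int_{r>b}V_\ell$ is $O(e^{-c/\lambda^2})$. The expectation of the last display is thus $O(\lambda^{-C}b^2)$.

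The same bound holds for replacing $J^2$ by one in the particle number and in the kinetic term. In the kinetic term, each Wick contraction contains at most two factors $\nabla\tilde m$. By Eq. (S2), they are bounded for the close pair itself, and otherwise square integrable with norm at most $\lambda^{-C}$.

These errors vanish faster than any power of $\lambda$, so Eq. (8) holds for the Hamiltonian (1). Applying $H\ge e_MN$ at $n=n_0$ proves the left side of Eq. (6).

### D. Lower bound

Take $z=\exp[-8\tau/\lambda^2+o(\lambda^{-2})]$ with $1/4\le\tau<1$, and let $\Gamma=\Gamma(z)$. Its entries obey $\Gamma_s\simeq\pi g/[2(\tau-s^2)]$. We write $\Gamma_{ij}$ for the entry belonging to particles $i$ and $j$.

Choose large constants $C_1,C_2,C_3$, in this order, and set

$$\omega=C_1Lg^2,\qquad \delta=C_2L^2g^2,\qquad \ell_0=\lambda^{-8}.$$

Let $R$ be $\ell_0$ times a power of two, within a factor two of $z^{-1/2}e^{-C_3L^2}$. We prove

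$$H\ge-\frac{CgN}{R^2}\ \text{ if }\Gamma\ge0,\qquad H\ge-\frac{CgN^2}{R^2}\ \text{ if }N\le g/\omega. \tag{S3}$$

The first inequality at $z=\Delta$ completes part (a). The second gives part (b), on choosing $\tau$ slightly larger than the exponent stated there. It suffices to consider real wave functions $\Psi$, without imposing symmetry.

**Random boxes.** Tile the plane with a uniformly shifted grid of squares of side $R$. Halve them alternately along the two axes, stopping at squares of side $\ell_0$, which we call *cells*. Every rectangle obtained is a *box* $Q$, with longer side $\ell_Q$, area $|Q|$ and occupation $N_Q$.

Call a point *safe* if it is farther than $\lambda^4\ell_Q$ from the boundary of every box $Q$ containing it. Let $\chi$ indicate the safe points. There are $O(\lambda^{-2})$ generations of boxes, so each point is safe with the same probability $P=1-O(\lambda^2)$.

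Multiply each interlayer potential by $[\chi(\mathbf x_i)+\chi(\mathbf x_j)]/2P$. The average over shifts restores $H$, so it is enough to prove Eq. (S3) for each shift. Interactions between different cells are now nonnegative, since a safe point is at least $\lambda^{-4}$ from any other cell.

For a given configuration, call a box a *node* if it is larger than a cell and $N_Q\ge3$. The *leaves* $q$ are the maximal boxes that are not nodes. Moving particles within their leaves does not change this tree. Configuration space thus splits into products of leaves. We discard the interactions between different leaves.

**Integration by parts.** Let $\psi_Q$ be the Haar function, equal to $\pm|Q|^{-1/2}$ on the two halves of $Q$. It is the divergence of a tent-shaped field $\mathbf e_Q$, with $|\mathbf e_Q|\le1$, supported in $Q$ and without flux through its boundary.

Call a node *small* if $\omega N_Q\le g$, and *large* otherwise. Define

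$$\mathbf F_i=-\sum_{Q\ \rm small}\mathbf e_Q(\mathbf x_i)\sum_{j\ne i}\big(\Gamma_{ij}-\omega N_Q\,\delta_{\alpha_i\alpha_j}\big)\psi_Q(\mathbf x_j).$$

As long as $\mathbf x_i\in Q$, the coefficient of $\mathbf e_Q(\mathbf x_i)$ does not depend on $\mathbf x_i$. No boundary terms therefore arise in the identity

$$\sum_i\int\Big[\tfrac12(\nabla_i\cdot\mathbf F_i)\Psi^2+\Psi\,\mathbf F_i\cdot\nabla_i\Psi\Big]=0,$$

which we add to the energy.

On a product of leaves, $\mathbf F_i$ depends only on $\mathbf x_i$. Let $\|\mathbf F_i\|$ be its supremum over the leaf $q_i$ of particle $i$. A small node contributes at most $CgN_Q|Q|^{-1/2}\le C|Q|^{-1/2}$, so $\ell_{q_i}\|\mathbf F_i\|\le C$.

Section E proves the following inequality for each leaf, with $V_q$ its total interaction and the integral taken over its particles:

$$\int\Big[\sum_{i\in q}\big(\tfrac12|\nabla_i\Psi|^2+\Psi\mathbf F_i\cdot\nabla_i\Psi\big)+V_q\Psi^2\Big]\ge\int\Big[\sum_{i<j\in q}\frac{\Gamma_{ij}+\delta}{|q|}-C\sum_{i\in q}\|\mathbf F_i\|^2\Big]\Psi^2. \tag{S4}$$

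It remains to bound a function of the positions.

**Summing over the tree.** The Haar functions satisfy

$$\sum_q\frac{\mathbf 1_q(\mathbf x)\mathbf 1_q(\mathbf y)}{|q|}=\sum_{\ell_Q=R,\ |Q|=R^2}\frac{\mathbf 1_Q(\mathbf x)\mathbf 1_Q(\mathbf y)}{R^2}+\sum_{Q\ \rm node}\psi_Q(\mathbf x)\psi_Q(\mathbf y).$$

Let $\rho_Q\in\mathbb R^M$ have components $\sum_{j:\alpha_j=\alpha}\psi_Q(\mathbf x_j)$. The $\Gamma$ terms of Eq. (S4), together with $\frac12\sum_i\nabla_i\cdot\mathbf F_i$, add up to

$$U+\frac\omega2\sum_{\rm small}N_Q\Big(|\rho_Q|^2-\frac{N_Q}{|Q|}\Big)+\frac12\sum_{\rm large}\Big(\rho_Q\cdot\Gamma\rho_Q-\frac{\Gamma_0N_Q}{|Q|}\Big). \tag{S5}$$

Here $U$ is $R^{-2}\sum\Gamma_{ij}$, summed over pairs in the same initial square. If $\Gamma\ge0$, then $U\ge-\Gamma_0N/2R^2$ and $\rho_Q\cdot\Gamma\rho_Q\ge0$. If $N\le g/\omega$, there are no large nodes and $U\ge-CgN^2/R^2$.

Call the first $\lceil\log_2g^{-2}\rceil=O(L)$ ancestors of $q_i$ *near*. The remaining ancestors contribute at most $Cg|q_i|^{-1/2}$ to $\mathbf F_i$. So does the total correction for omitting $j=i$. Applying the Cauchy–Schwarz inequality to the near ancestors gives

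$$\sum_i\|\mathbf F_i\|^2\le CLg^2\sum_{\rm small}N_Q|\rho_Q|^2+Cg^2\sum_i|q_i|^{-1}.$$

For large $C_1$, the positive term of Eq. (S5) absorbs the first sum.

Put $n_i^*=\max_{Q\supseteq q_i}N_Q/|Q|\ge|q_i|^{-1}$. Separating near and remaining ancestors again, the negative node terms in Eq. (S5) are bounded in magnitude by

$$C\sum_i\sum_{\text{nodes }Q\ni\mathbf x_i}\frac{\min(\omega N_Q,g)}{|Q|}\le CL\omega\sum_in_i^* .$$

With $X=\sum_qN_q(N_q-1)/|q|$, the energy is therefore at least the expectation of

$$U+\tfrac12\delta X-CL\omega\sum_in_i^*. \tag{S6}$$

Now $n_i^*$ is the dyadic maximal function of $\bar n=\sum_qN_q\mathbf 1_q/|q|$. Doob's $L^2$ inequality gives

$$\sum_in_i^*\le2\int\bar n^2=2\sum_qN_q^2/|q| .$$

Leaves with $N_q\ge2$ contribute at most $2X$ to the last sum. A singly occupied leaf is either an initial square or has a sibling containing at least two particles. That sibling contains a leaf $q'$ with $N_{q'}\ge2$, because one half of every node holds at least two particles. Charge the singly occupied leaf to $q'$. Each $q'$ is charged at most once per generation, for a total of at most $2/|q'|$. Hence

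$$\sum_qN_q^2/|q|\le3X+N/R^2 .$$

For large $C_2$, expression (S6) is at least $U-CL\omega N/R^2$. This proves Eq. (S3).

### E. Energy of a leaf

We use the Poincaré inequality and its standard two-dimensional logarithmic form. In a convex domain of diameter $\ell\ge1$ and inradius at least $c\ell$, any $w\ge0$ satisfies

$$\int w\psi^2\le C(\|w\|_1+\|w\|_\infty)\Big[\ln(2\ell)\int|\nabla\psi|^2+\ell^{-2}\int\psi^2\Big]. \tag{S7}$$

Similarly, the mean of $(\psi-\bar\psi)^2$ on a circle of radius $\rho$ is at most $C\ln(2\ell/\rho)\int|\nabla\psi|^2$, where $\bar\psi$ is the domain average. This bound and the Poincaré inequality remain valid if the disk is removed, provided its center is at least $2\rho$ from the boundary. One extends $\psi$ into the disk from the surrounding annulus.

For one particle, Eq. (S4) follows by completing a square.

**Two particles.** Put $\rho=\lambda^4\ell_q/2$. Let $\nu$ indicate the points within $2\rho$ of the boundary of $q$, and let $\tilde G=\Gamma_s+2\delta=O(g)$.

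Fix one particle at $\mathbf y$. The other sees $V=V_0$ or $V=P^{-1}\chi(\mathbf y)V_s$. We claim that

$$\int_q\big(|\nabla\psi|^2+V\psi^2+2\psi\mathbf F\cdot\nabla\psi\big)\ge\int_q\Big[\tilde G\,\frac{1-\nu(\mathbf y)+\nu(\mathbf x)}{|q|}-\frac{CLg^2}{|q|}-C\|\mathbf F\|^2\Big]\psi^2. \tag{S8}$$

Averaging over the two choices of the fixed particle cancels the $\nu$ terms. This gives Eq. (S4), since $\delta\gg Lg^2$.

If $\nu(\mathbf y)=1$, then $\mathbf y$ is not safe and $V\ge0$. The claim follows from the Poincaré inequality, because $\nu$ has mean $O(\lambda^4)$. If $\nu(\mathbf y)=0$ but $V=0$, the pair is an interlayer one. Then $\tilde G<0$ and the claim is immediate.

In the remaining case, drop the positive potential outside the disk $B$ of radius $\rho$ about $\mathbf y$. Write $\psi=f\varphi$, where $f$ is the scattering solution for $V$ in $B$, continued by one outside. Let $D=\int_qf^2|\nabla\varphi|^2$, and let $\langle\cdot\rangle$ denote the mean on $\partial B$. The left side of Eq. (S8) is at least

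$$D+G_s(\rho)\langle\varphi^2\rangle+2\int f^2\varphi\,\mathbf F\cdot\nabla\varphi+\int\varphi^2\,\mathbf F\cdot\nabla f^2. \tag{S9}$$

By Sec. A, $\int_0^r|(f^2)'|r'dr'\le Crf^2(r)$ and $\int_0^rf^2r'dr'\le Cr^2f^2(r)$. Radial integration by parts then gives

$$\int_B|\nabla f^2|\varphi^2\le C\rho\langle\varphi^2\rangle+C\int_Bf^2|\varphi\nabla\varphi|,\qquad \int_B\psi^2\le C\rho^2(\langle\varphi^2\rangle+D).$$

Since $\rho\|\mathbf F\|\le C\lambda^4$, expression (S9) is at least

$$\tfrac12D+[G_s(\rho)-C\lambda^4]\langle\varphi^2\rangle-C\|\mathbf F\|^2\int_q\psi^2 .$$

The factor $1/P$ changes $\ln a_s$ by only $O(1)$. Thus Eq. (S1) and $\rho\le R$ give $G_s(\rho)-\Gamma_s\ge cC_3L^2g^2$. For large $C_3$, we may replace the square bracket by $\tilde G$.

Let $\bar\varphi$ be the average of $\varphi$ over $q\setminus B$. The Poincaré and circle inequalities yield

$$\Big|\langle\varphi^2\rangle-\frac1{|q|}\int_q(1+\nu)\psi^2\Big|\le C\big(\lambda^4\bar\varphi^2+|\bar\varphi|\sqrt{LD}+LD\big).$$

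After multiplication by $|\tilde G|$, this is at most $D/2+CLg^2\bar\varphi^2$. Since $\bar\varphi^2\le C|q|^{-1}\int\psi^2$, Eq. (S8) follows.

**Three or more particles.** Such a leaf is a cell. Let $T$ be its kinetic energy, and let $\epsilon>0$ be a small constant depending on $M$. The $\mathbf F$ terms cost at most $\epsilon T+C\sum_i\|\mathbf F_i\|^2$. It therefore suffices to show

$$(1-\epsilon)T+V_q\ge\ell_0^{-2}\sum_{i<j}(\Gamma_{ij}+\delta). \tag{S10}$$

*Case 1: all particles are in different layers.* Then $N_q\le M$. We have $V_s=\nabla\cdot\mathbf A_s$, with

$$\mathbf A_s=-\frac{\lambda\mathbf r}{(r^2+s^2)^{3/2}},\qquad \int|\mathbf A_s|^2=\frac{\pi g}{2s^2}.$$

Let $\zeta$ be a smooth cutoff that falls from one to zero between $r=\lambda^{-4}/2$ and $r=\lambda^{-4}$. Then

$$V_s\ge\nabla\cdot(\zeta\mathbf A_s)-C\lambda^{13}\mathbf 1_{r<\lambda^{-4}}.$$

Around a safe particle, $\zeta\mathbf A_s$ is supported inside the cell. Integrating by parts and completing squares bounds the left side of Eq. (S10) below by $\epsilon T-W$, where

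$$W=\frac{\sum_i\big(\sum_{j\ne i}|\zeta\mathbf A_{ij}|\big)^2}{2(1-2\epsilon)P^2}+C\lambda^{13}\sum_{i<j}\mathbf 1_{r_{ij}<\lambda^{-4}} .$$

Average $W$ uniformly over the positions in the cell. The cross terms are $O(gL^2\ell_0^{-4})$, so

$$\overline W\le\frac{1+C\epsilon}{\ell_0^2}\sum_{i<j}\frac{\pi g}{2s_{ij}^2},\qquad s_{ij}=|\alpha_i-\alpha_j| .$$

Also, $W$ is bounded by a sum of pair potentials with $\|w\|_1+\|w\|_\infty\le Cg$. Split $\Psi$ into its mean and a remainder. Equation (S7) and the Poincaré inequality give $W\le(1+\epsilon)\overline W+CgLT$ as quadratic forms.

The last term is absorbed by $\epsilon T$. Since $-\Gamma_s\simeq\pi g/[2(s^2-\tau)]$ exceeds $\pi g/2s^2$ by a fixed factor, Eq. (S10) holds for small $\epsilon$.

*Case 2: two particles share a layer.* Let $t_i$ be the distance from $i$ to the nearest particle of its own layer in the cell, with $t_i=2\ell_0$ if there is none. Put $\Sigma=\sum_it_i^{-2}$.

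Within one layer, the disks of radius $t_i/2$ are disjoint. By the Cauchy–Schwarz inequality, any $j\ge2$ particles of one layer in a square of side $\varrho$ therefore satisfy

$$\sum_it_i^{-2}\ge cj^2/\varrho^2. \tag{S11}$$

In particular, $\Sigma\ge cN_q^2/\ell_0^2$.

For the repulsion, apply Dyson's argument to each particle in the Voronoi regions of the other particles of its layer. These regions are convex. Along a ray from the center of a region,

$$\int_0^r(\psi'^2+V_0\psi^2)\,r'dr'\ge\frac{G_0(r)}{2\pi}\,\psi(r)^2 ,$$

and $G_0(r)\ge c/L$ for $\lambda\le r\le2\ell_0$. Average over this interval with weight $dr/r$, and use $V_0\ge r^{-2}$ for $r<\lambda$. The result is

$$T+V_q^{\rm intra}\ge cL^{-2}\Sigma .$$

The at most $M$ particles that are alone in their layers affect only the constant.

The attraction of a pair is at most $C\lambda\mathbf 1_{r<r_1}$, with $r_1=\sqrt2M$. If $t_j\ge4r_1$, apply Eq. (S7) to $\mathbf x_i$ in the part of the disk of radius $t_j/2$ about $\mathbf x_j$ that lies in the cell. Each point belongs to at most $M$ such disks, so the gradient terms total at most $C\lambda LT$.

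The remaining term is $C\lambda t_j^{-2}$ for each particle $i$ in that disk. If $i$ is the only particle of its layer there, charge the term to $j$. Otherwise $t_i\le t_j$, and we charge it to $i$. These terms total at most $C\lambda\Sigma$.

Finally, consider the attracting pairs with both $t_i<4r_1$ and $t_j<4r_1$. Their number is at most $C\sum j_u^2$, where $j_u$ counts such particles of one layer in one unit square. This sum is at most $C\Sigma$, by Eq. (S11) when $j_u\ge2$ and by $t_i<4r_1$ when $j_u=1$.

The total attraction is thus at most $C\lambda L(T+\Sigma)$, and

$$(1-\epsilon)T+V_q\ge(cL^{-2}-C\lambda L)\Sigma\ge\frac{c\,N_q^2}{L^2\ell_0^2}.$$

This exceeds the right side of Eq. (S10), which is $O(gN_q^2/\ell_0^2)$. The proof of Eq. (S4), and of the theorem, is complete.
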